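\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PG}{\textup{PG}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\OO}{\textup{O}}
\newcommand{\PGO}{\textup{PGO}}
\newcommand{\PGaO}{\textup{P}\Gamma\textup{O}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{plain}
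\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title[Non-solvable transitive BLT-sets]{A short proof of the classification of
non-solvable transitive BLT-sets of $\cQ(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BLT-sets, flocks, transitive groups, reflections, polynomial method}
\subjclass[2020]{Primary 51E12; Secondary 05E18, 51E20}

\begin{abstract}
Let $q$ be an odd prime power. A BLT-set consists of $q+1$ points of
$\cQ(4,q)$, no three of which are collinear with a common point of $\cQ(4,q)$.
Li and Xiang proved that a BLT-set whose full automorphism group is
non-solvable, transitive and reducible is classical or Kantor semifield. We
give a short proof of their theorem. It uses no computer, either directly or
through the classification of small BLT-sets. The main tool is a polynomial
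identity that holds for every BLT-set.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $q=p^e$, where $p$ is an odd prime. A \emph{BLT-set} is a set $\cB$ of
$q+1$ points of the generalized quadrangle $\cQ(4,q)$ such that no point of
$\cQ(4,q)$ is collinear with three points of $\cB$. These sets arose in the
work of Bader, Lunardon and Thas \cite{BLT} on flocks of the quadratic cone,
and owe their name to Kantor \cite{Kantor}. Knarr \cite{Knarr} showed how to
build a generalized quadrangle of order $(q^2,q)$ from each of them.

The simplest examples are the \emph{classical} BLT-sets, which are the conics
in planes whose polar line misses $\cQ(4,q)$. By a theorem of Thas
\cite{Thas87}, the only other BLT-sets that lie in a hyperplane are the
\emph{Kantor semifield} BLT-sets. All BLT-sets with $q\leq67$ have been
determined by computer \cite{LP03,Betten}.

Write $G=\Aut(\cB)$ for the stabilizer of $\cB$ in $\PGaO_5(q)$, and call $G$
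\emph{reducible} if it preserves a non-empty proper subspace of $\PG(4,q)$.
Nelson and Penttila \cite{NP} found the BLT-sets on which an irreducible group
is transitive. Li and Xiang \cite{LX} recently settled the non-solvable
reducible case. The purpose of this paper is to give a simpler proof of their
result.

\begin{thm}[{\cite[Theorem 1.1]{LX}}]\label{thm:main}
Let $q$ be an odd prime power and let $\cB$ be a BLT-set of $\cQ(4,q)$. If
$\Aut(\cB)$ is non-solvable, reducible and transitive on $\cB$, then $\cB$ is a
classical or a Kantor semifield BLT-set.
\end{thm}

As noted in \cite{LX}, this theorem and \cite{NP} together give the following
list.

\begin{thm}\label{thm:all}
If $\Aut(\cB)$ is non-solvable and transitive on the BLT-set $\cB$, then $\cB$
is classical, Kantor semifield or Fisher--Thas--Walker, or it is equivalent to
one of two sporadic sets of Law and Penttila \cite{LP04}, with
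$(q,\Aut(\cB))=(29,S_6)$ or $(59,S_5)$.
\end{thm}

The proof in \cite{LX} goes through six types of reducible subgroup. It uses
first cohomology groups, the Weil bound, several exhaustive Magma searches over
fields of order up to $4799$, and the classification for $q\leq67$. We need
none of these. Let $B$ be the bilinear form of the quadric, and let the vectors
$\bfv_P$ represent the points of $\cB$. We show that there are a form $\Psi$
and a constant $c\neq0$ such that, on the quadric,
\[
 \Psi(\bfx)^2-B(\bfx,\bfx^{(q)})=c\prod_{P\in\cB}B(\bfv_P,\bfx).
\]
On the fixed space of an automorphism, the factors on the right that belong to
one orbit coincide. For a reflection, unique factorization then turns $\cB$
into a coset of a group. For a rotation of prime order at least five, it gives
a derivative of $\Psi$ too many zeros. After these two observations only one
action of $A_5$, over four small fields, is left, and we exclude it by hand.

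The identity is modelled on Segre's lemma of tangents and his envelope of an
arc \cite{Segre,BallLavrauw}. Counting the zeros of a derivative is a familiar
device, from R\'edei's lacunary polynomials \cite{Redei} and the
Mason--Stothers theorem \cite{Stothers}. Our result on reflections parallels
the theorem that sharply transitive subsets of $\PGL_2(q)$ are cosets
\cite{Thas90,BL,Eberhard}, although we do not use that theorem. Reflections of
BLT-sets were studied in \cite{Symmetries}, and the related sets coming from
root systems in \cite{Roots}. From \cite{LX} we keep the reduction to spanning
sets, the use of primitive prime divisors, the $2\times2$ matrix model, the
bound on $|G|$ for the permutation module of $A_5$, and a sign character. No
result of \cite{LX} is assumed. Besides standard facts about small classical
groups and $\SL_2(5)$, we quote only the theorems of Thas, Dickson and
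Zsigmondy stated in Section \ref{sec:2}.

Section \ref{sec:2} contains the identity and its two consequences. In Section
\ref{sec:3} we reduce to groups that preserve a non-degenerate point or line,
and exclude the line. Section \ref{sec:4} excludes the point and finishes the
proof. Section \ref{sec:5} contains some remarks.

\section{Preliminaries}\label{sec:2}

Let $\chi$ be the quadratic character of $\F_q$, and let $\K$ be an algebraic
closure of $\F_q$. Let $V$ be a $5$-dimensional space over $\F_q$ with a
non-degenerate quadratic form $Q$. Put
$B(\bfx,\bfy)=Q(\bfx+\bfy)-Q(\bfx)-Q(\bfy)$, and let $d$ be a Gram determinant
of $B$. Dimensions are always vector space dimensions. The points of $\cQ(4,q)$
are the singular $1$-spaces. Two of them are collinear when they are
perpendicular, so that a point is collinear with itself. A line of $\PG(V)$ is
\emph{external} if it has no singular point.

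Throughout, $\cB$ is a BLT-set and $\bfv_P$ is a vector spanning $P\in\cB$. The
following facts are well known; for (a) compare \cite{BOP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Pairwise non-perpendicular singular vectors $\bfx,\bfy,\bfz$ span a
non-degenerate $3$-space. The line $\la\bfx,\bfy,\bfz\ra^\perp$ is external if
and only if
\[
 \chi\bigl(-2d\,B(\bfx,\bfy)B(\bfy,\bfz)B(\bfz,\bfx)\bigr)=-1.
\]
\item[(b)] No two points of $\cB$ are collinear. Any three of them are
independent, and the line perpendicular to them is external.
\item[(c)] A singular point outside $\cB$ is collinear with $0$ or $2$ points
of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Gram determinant of $\bfx,\bfy,\bfz$ is
$2B(\bfx,\bfy)B(\bfy,\bfz)B(\bfz,\bfx)$. A binary form is anisotropic exactly
when the negative of its determinant is a nonsquare.

(b) Suppose that two points of $\cB$ lie on a line of $\cQ(4,q)$. A third point
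of $\cB$ is collinear with some point of this line, and that point is collinear
with all three, a contradiction. The rest follows from (a) and the definition.

(c) Let $Y\notin\cB$ be collinear with $P\in\cB$. Each of the $q$ other points
of $\cB$ is collinear with one of the $q$ points of $PY\setminus\{P\}$, and no
two of them with the same point. So one of them is collinear with $Y$.
\end{proof}

\begin{thm}[Thas \cite{Thas87}; see {\cite[Theorem 2.3]{LP03}}]\label{thm:thas}
If $\cB$ does not span $V$, then it is classical or Kantor semifield.
\end{thm}

\subsection{Some facts from group theory}

We identify $\PGO_5(q)$ with $\SO(V)$ and put $G_0=G\cap\SO(V)$. The quotient
$G/G_0$ is cyclic of order dividing $e$. Hence every perfect subgroup of $G$
lies in $G_0$.

\begin{thm}[Dickson \cite{Dickson}; see {\cite[Theorems B and C]{Faber}}]
\label{thm:dickson}
Let $X$ be a finite non-solvable subgroup of $\PGL_2(\K)$. Then either $X$ is
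conjugate to $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a power $q_0>3$ of $p$, or
$p\neq5$ and $X\cong A_5$.
\end{thm}

In particular, a non-trivial finite perfect subgroup of $\PGL_2(\K)$ is simple
and of even order. Also, if $X$ has a non-trivial normal subgroup $N$ of order
prime to $p$, then $N=X\cong A_5$. Recall that $\SO_3(\K)\cong\PGL_2(\K)$, and
that the stabilizer of a $1$-space in $\SO_3(\K)$ is solvable.

\begin{thm}[Zsigmondy \cite{Zsigmondy}]\label{thm:zsig}
If $e>1$, then there is a prime $r$ modulo which $p$ has order $2e$.
\end{thm}

Such a prime satisfies $r\equiv1\pmod{2e}$. It divides $q+1$, but it does not
divide $p^k+1$ for $0<k<e$.

Let $\bfa\in V$ be non-singular. We identify $\bfa^\perp$ with the space of all
$2\times2$ matrices over $\F_q$ if it is hyperbolic, and with the space of
Hermitian $2\times2$ matrices over $\F_{q^2}$ if it is elliptic, in such a way
that $Q=\det$. In both cases $\bfa^\perp\otimes\K=M_2(\K)$. The singular
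vectors are the products $\xi\zeta^\top$ with $\xi,\zeta\in\K^2$, so the
singular points form $\PG(1,\K)\times\PG(1,\K)$. Writing $[\xi,\xi']$ for the
determinant of two columns, we have
$B(\xi\zeta^\top,\xi'\zeta'^\top)=[\xi,\xi'][\zeta,\zeta']$.

The special orthogonal group of $M_2(\K)$ is the central product
$\SL_2(\K)\circ\SL_2(\K)$, whose factors act on $\xi$ and $\zeta$. Let
$\pi_1,\pi_2$ be its two projections to $\PGL_2(\K)$. For an invertible matrix
$\bfm$, the equation $B(\bfm,\xi\zeta^\top)=0$ defines the graph of a
projectivity $\gamma_\bfm:\la\xi\ra\mapsto\la\zeta\ra$. The map
$\la\bfm\ra\mapsto\gamma_\bfm$ is a bijection from the non-singular points onto
$\PGL_2(\K)$, and
\begin{equation}\label{eq:gamma}
 \gamma_{h\bfm}=\pi_2(h)\,\gamma_\bfm\,\pi_1(h)^{-1}
 \qquad\bigl(h\in\SL_2(\K)\circ\SL_2(\K)\bigr).
\end{equation}

\subsection{A polynomial identity}

For $\bfx\in V\otimes\K$, let $\bfx^{(q)}$ be obtained by raising its
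coordinates in a basis of $V$ to the $q$-th power. Then
\[
 \Phi(\bfx):=B(\bfx,\bfx^{(q)})
\]
is a form of degree $q+1$. We need two of its restrictions. First, suppose that
$Q=\kappa(x_1x_3-x_2^2)$ on a subspace of $V$, in suitable coordinates over
$\F_q$. At a singular vector with $(x_1,x_2,x_3)=(s^2,st,t^2)$ we have
\begin{equation}\label{eq:conic}
 \Phi=\kappa\,(st^q-s^qt)^2.
\end{equation}
Second, in the matrix model of $\bfa^\perp$ we have
\begin{equation}\label{eq:surface}
 \Phi(\xi\zeta^\top)=
 \begin{cases}
  [\xi,\xi^{(q)}]\,[\zeta,\zeta^{(q)}]&\text{if $\bfa^\perp$ is hyperbolic},\\
  [\xi,\zeta^{(q)}]\,[\zeta,\xi^{(q)}]&\text{if $\bfa^\perp$ is elliptic}.
 \end{cases}
\end{equation}
The first expression is a product of distinct linear forms. The two factors of
the second are irreducible, of bidegrees $(1,q)$ and $(q,1)$.

Put $\ell_P(\bfx)=B(\bfv_P,\bfx)$ for $P\in\cB$, and put $n=(q+1)/2$.

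\begin{thm}\label{thm:identity}
There are a form $\Psi$ of degree $n$ over $\K$ and a constant $c\in\K^\times$
such that
\begin{equation}\label{eq:identity}
 \Psi^2-\Phi\equiv c\prod_{P\in\cB}\ell_P\pmod Q.
\end{equation}
\end{thm}

\begin{proof}
Let $R$ be the polynomial ring of $V\otimes\K$ modulo $Q$. For distinct
$P,P'\in\cB$, put $R_P=R/(\ell_P)$ and $R_{PP'}=R/(\ell_P,\ell_{P'})$. The form
$Q$ has rank $3$ on $P^\perp$ and on $\la P,P'\ra^\perp$, so all these graded
rings are domains. Hence the $\ell_P$ are prime elements of $R$, and the
$\ell_{P'}$ with $P'\neq P$ are prime elements of $R_P$. In both rings they are
pairwise non-associate, since any three points of $\cB$ are independent.

We have $R_P\cong\K[x_0,s^2,st,t^2]$, and $st^q-s^qt$ has even degree in $s,t$.
So \eqref{eq:conic} gives $\Phi=\psi_P^2$ in $R_P$, for some $\psi_P$ of degree
$n$. In the domain $R_{PP'}$ we have $\psi_P=\pm\psi_{P'}$. Write
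$\cB=\{P_0,\dots,P_q\}$, and choose the signs so that $\psi_P=\psi_{P_0}$ in
$R_{PP_0}$ for every $P\neq P_0$.

We claim that $\psi_P=\psi_{P'}$ in $R_{PP'}$ for all distinct $P,P'\neq P_0$.
The line $\la P_0,P,P'\ra^\perp$ is external. Over $\K$ it therefore has two
singular points $\la\bfx\ra$ and $\la\bfx^{(q)}\ra$, and these are not
perpendicular. Thus $\Phi(\bfx)\neq0$, and
\[
 \psi_P(\bfx)=\psi_{P_0}(\bfx)=\psi_{P'}(\bfx)\neq0.
\]
This excludes the minus sign and proves the claim.

We now glue the $\psi_P$ together. Suppose that $\Psi\in R$ has degree $n$ and
reduces to $\psi_{P_i}$ in $R_{P_i}$ for all $i<k$. By the claim, the element
$\psi_{P_k}-\Psi$ of $R_{P_k}$ is divisible by each of the primes
$\ell_{P_0},\dots,\ell_{P_{k-1}}$. Hence it equals
$C\ell_{P_0}\cdots\ell_{P_{k-1}}$ for some form $C$ of degree $n-k$, with $C=0$
if $k>n$. Adding this product to $\Psi$ gives a form that reduces to
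$\psi_{P_i}$ for all $i\leq k$. By induction, some $\Psi$ reduces to $\psi_P$
for every $P\in\cB$.

Now $\Psi^2-\Phi$ has degree $q+1$ and is divisible in $R$ by the $q+1$ primes
$\ell_P$. This gives \eqref{eq:identity}. Finally $c\neq0$, because
\eqref{eq:surface} shows that $\Phi$ is not a square in $R$.
\end{proof}

\subsection{Reflections and rotations}

We apply \eqref{eq:identity} first on the axis of a reflection, and then on the
fixed conic of a rotation.

\begin{proposition}\label{prop:reflection}
Let $\bfa$ be a non-singular vector with $\cB\cap\bfa^\perp=\emptyset$. If the
reflection in $\bfa^\perp$ preserves $\cB$, then the stabilizer of $\la\bfa\ra$
in $G$ is solvable.
\end{proposition}

\begin{proof}
The set $\cB$ consists of $n$ pairs of points $\la\bfa\pm\bfm\ra$, where
$\bfm\in\bfa^\perp$ and $Q(\bfm)=-Q(\bfa)$. These pairs give a set $\Lambda$ of
$n$ distinct projectivities $\gamma_\bfm$. Let $\Theta(\xi,\zeta)$ be the
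product of the corresponding $n$ forms $B(\bfm,\xi\zeta^\top)$. Put
$\bfx=\xi\zeta^\top$ in \eqref{eq:identity}. After multiplying $\Theta$ by a
constant, we obtain
\[
 \Phi=(\Psi+\Theta)(\Psi-\Theta),
\]
where both factors have bidegree $(n,n)$ in $(\xi,\zeta)$. By
\eqref{eq:surface} this is impossible if $\bfa^\perp$ is elliptic. So
$\bfa^\perp$ is hyperbolic, and unique factorization gives
\[
 \Psi+\Theta=F_1(\xi)F_2(\zeta),\qquad \Psi-\Theta=F_3(\xi)F_4(\zeta),
\]
where the $F_i$ are binary forms of degree $n$ and $F_1,F_3$ are coprime.

Put $J=F_1/F_3$ and $J'=F_4/F_2$. Since $\Theta$ vanishes on the graph of each
$\gamma\in\Lambda$, we have $J=J'\circ\gamma$. So the group
$\Gamma=\{\delta\in\PGL_2(\K):J\circ\delta=J\}$ contains $\gamma^{-1}\gamma'$
for all $\gamma,\gamma'\in\Lambda$. But $|\Gamma|\leq\deg J=n$. Therefore
\begin{equation}\label{eq:coset}
 |\Gamma|=n\quad\text{and}\quad\Lambda=\gamma\Gamma
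 \quad\text{for every }\gamma\in\Lambda.
\end{equation}

Suppose that the stabilizer of $\la\bfa\ra$ has a perfect subgroup $L\neq1$.
Then $L$ fixes $\bfa$, acts faithfully on $\bfa^\perp$ with determinant $1$,
and permutes $\Lambda$. By \eqref{eq:gamma}, $\pi_1(L)$ normalizes
$\Lambda^{-1}\Lambda=\Gamma$ and $\pi_2(L)$ normalizes
$\Lambda\Lambda^{-1}=\gamma\Gamma\gamma^{-1}$. At least one of $\pi_1(L)$ and
$\pi_2(L)$ is non-solvable. Hence $\Gamma$ is normal in a finite non-solvable
subgroup of $\PGL_2(\K)$. Since $n>1$ and $p\nmid n$, Theorem \ref{thm:dickson}
gives $\Gamma\cong A_5$. Then $q=2\cdot60-1=7\cdot17$, which is not a prime
power.
\end{proof}

\begin{proposition}\label{prop:rotation}
Suppose that $\cB$ spans $V$. Let $g\in G_0$ have prime order $r\geq5$, where
$r\neq p$. Assume that the fixed space $E$ of $g$ has dimension $3$ and that
$\cB\cap E^\perp=\emptyset$. Then neither of the following holds:
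\begin{enumerate}
\item[(i)] $q=p$ and $|\cB\cap E|\leq(q+1)/6$;
\item[(ii)] $\cB\cap E=\emptyset$, and $r\nmid p^k+1$ for $0<k<e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i) or (ii). Since $r\neq p$, we have $V=E\perp E^\perp$, and $g$ moves
every point of $\cB\setminus E$. Choose coordinates on $E$ as in
\eqref{eq:conic}, and put $\bfx(t)=(1,t,t^2)$ and $f_P(t)=\ell_P(\bfx(t))$.

If $P\in\cB\cap E$, then $f_P$ is nonzero and has no root outside $\F_q$. Let
$P\in\cB\setminus E$. A singular point of $E$ collinear with $P$ would be
collinear with all $r$ points of its $\la g\ra$-orbit. So there is no such
point, and $f_P$ is an irreducible quadratic over $\F_q$. Up to a scalar, $f_P$
depends only on the orbit of $P$.

Let $\alpha_1,\dots,\alpha_N$ be the distinct roots of $\prod_Pf_P$ outside
$\F_q$, and let $\mu_1,\dots,\mu_N$ be their multiplicities. Then
\begin{equation}\label{eq:mu}
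 r\mid\mu_i,\qquad \sum_i\mu_i=2\,|\cB\setminus E|,\qquad \mu_i<q.
\end{equation}
The last inequality holds because $\mu_i$ counts the points of $\cB$ in the
$3$-space $\la\bfx(\alpha_i),\bfx(\alpha_i^q)\ra^\perp$, while $\cB$ spans $V$.

Write $\Psi(t)$ for $\Psi(\bfx(t))$, a polynomial of degree at most $q+1$, and
put $D=\sqrt\kappa\,(t^q-t)$. By \eqref{eq:conic} and \eqref{eq:identity},
\[
 (\Psi+D)(\Psi-D)=c\prod_{P\in\cB}f_P.
\]
Since $D(\alpha_i)\neq0$, each $\alpha_i$ is a root of just one factor on the
left, and has multiplicity $\mu_i$ there. For $2\leq j<q$, the $j$-th Hasse
derivative of $D$ is zero. The two factors therefore have the same $j$-th Hasse
derivative $\Psi^{(j)}$. It vanishes to order at least $\mu_i-j$ at each
$\alpha_i$, and to exactly this order if $p\nmid\binom{\mu_i}{j}$. Comparing
with its degree, we find that
\begin{equation}\label{eq:count}
 \sum_i(\mu_i-j)\leq q+1-j
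 \quad\text{if $2\leq j<q$ and some $\tbinom{\mu_i}{j}$ is prime to $p$.}
\end{equation}

Suppose that some $\mu_i\not\equiv0,1\pmod p$. By \eqref{eq:mu}, this is
automatic in case (i). Then \eqref{eq:count} applies with $j=2$. But every
$\mu_i$ is at least $5$, so
\[
 \sum_i(\mu_i-2)\geq\frac35\sum_i\mu_i\geq\frac35\cdot2\cdot\frac56\,(q+1)=q+1,
\]
a contradiction.

We are therefore in case (ii), and every $\mu_i$ is $0$ or $1$ modulo $p$. Let
$j=p^k$ be the largest power of $p$ modulo which every $\mu_i$ is $0$ or $1$.
Then $j\leq\mu_i<q$, so $0<k<e$. By maximality, some $\mu_i$ has a nonzero
digit at $p^k$ in base $p$. By Lucas' theorem, \eqref{eq:count} applies to $j$.
Since $r$ divides neither $j$ nor $j+1$, every $\mu_i$ is at least $2j$. Hence
$\sum_i(\mu_i-j)\geq\frac12\sum_i\mu_i=q+1$, again a contradiction.
\end{proof}

\section{The invariant-line case}\label{sec:3}

In this section and the next, we assume that $\cB$ spans $V$ and that $G$ is
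non-solvable and transitive on $\cB$. Let $H\neq1$ be the last term of the
derived series of $G$. Transitivity has two immediate consequences:
\begin{gather}
 \text{no point of $\cB$ lies in a proper $G$-invariant subspace;}
 \label{eq:avoid}\\
 \text{the orbits on $\cB$ of a normal subgroup have equal length, dividing $q+1$.}
 \label{eq:orbits}
\end{gather}

\begin{lemma}\label{lem:reduction}
If $G$ is reducible, then it preserves a non-degenerate subspace of dimension
$1$ or $2$.
\end{lemma}

\begin{proof}
Let $U$ be a minimal nonzero $G$-invariant subspace. If $U\cap U^\perp=0$, take
$U$ or $U^\perp$. Otherwise $U$ is totally singular, of dimension $1$ or $2$.

Suppose that $U=\la\bfx\ra$. By \eqref{eq:avoid}, no point of $\cB$ lies in
$\bfx^\perp$, so we may put $\bfy=\sum_{P\in\cB}\bfv_P/B(\bfv_P,\bfx)$. The
point $\la\bfy\ra$ depends only on $\cB$ and $U$, so it is fixed by $G$. As
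$B(\bfx,\bfy)=q+1=1$, the space $\la\bfx,\bfy\ra$ is as required.

Suppose that $\dim U=2$. The kernel of $H$ on $U$ is also trivial on
$V/U^\perp$ and on the $1$-space $U^\perp/U$. It is therefore a normal
$p$-subgroup of $G$. By \eqref{eq:orbits} it fixes every $P\in\cB$, hence every
vector $\bfv_P$, and so it is trivial. Thus $H$ embeds in $\SL(U)$. It has even
order by Theorem \ref{thm:dickson}, so it has a unique involution, which acts
as $-1$ on $U$ and on $V/U^\perp$. The fixed space of this involution is
non-degenerate, $G$-invariant and of dimension $1$.
\end{proof}

\begin{proposition}\label{prop:line}
The group $G$ preserves no non-degenerate subspace of dimension $2$.
\end{proposition}

\begin{proof}
Suppose that $U$ is such a subspace, and put $W=U^\perp$. Since $\OO(U)$ is
solvable, $H$ is trivial on $U$ and embeds in $\SO(W)\cong\PGL_2(q)$. In
particular, $H$ fixes no nonzero vector of $W$.

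Let $P=\la\bfu+\bfw\ra\in\cB$, where $\bfu\in U$ and $\bfw\in W$. Both
components are nonzero by \eqref{eq:avoid}, so the stabilizer $H_P$ is the
stabilizer of the vector $\bfw$. The perfect group $H$ moves $P$, so the orbit
of $P$ has at least three points. If $\bfw$ were singular, then $\la\bfu\ra$
would be a singular point collinear with all of them. So $\bfw$ is
non-singular, and $H_P$ embeds in $\SO(\bfw^\perp\cap W)$, which is cyclic of
order $q\pm1$. Together with \eqref{eq:orbits}, this shows that $p\nmid|H|$. By
Theorem \ref{thm:dickson}, $H\cong A_5$ and $H$ is its own normalizer in
$\SO(W)$. As $H_P$ is cyclic, the $H$-orbits on $\cB$ have length $12$, $20$,
$30$ or $60$.

Suppose that $e=1$, and let $g\in H$ have order $5$. Its fixed space $E$ is the
sum of $U$ and a $1$-space of $W$, and $E^\perp\leq W$ misses $\cB$. The
element $g$ fixes two points in an orbit of length $12$, and none in a longer
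orbit. Hence $|\cB\cap E|\leq(q+1)/6$, contrary to Proposition
\ref{prop:rotation}(i).

Suppose that $e>1$. The orbit lengths show that $3$ or $4$ divides $q+1$, so
$q$ is not a square and $e\geq3$. The prime $r$ of Theorem \ref{thm:zsig} is
then at least $7$. It divides $|G|$ but not $e$, so $G_0$ contains an element
$g$ of order $r$. On $W$, this element has determinant $1$ and normalizes $H$.
Since $r\nmid60$, it is trivial on $W$. Thus $g$ is a non-trivial rotation of
$U$, and its fixed space is $W$. Both $U$ and $W$ miss $\cB$, contrary to
Proposition \ref{prop:rotation}(ii).
\end{proof}

\section{The invariant-point case}\label{sec:4}

Suppose now that $G$ fixes a non-singular point $\la\bfa\ra$. By
\eqref{eq:avoid},
\[
 \cB=\{\la\bfa+\bfx\ra:\bfx\in\cX\}
\]
for a set $\cX\subseteq\bfa^\perp$ of vectors with
$Q(\bfx)=\nu:=-Q(\bfa)\neq0$. Changing signs where necessary, we represent each
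element of $G_0$ by an isometry that fixes $\bfa$. Then $G_0$ is the stabilizer
of $\cX$ in $\OO(\bfa^\perp)$. The element $-1$ of $\OO(\bfa^\perp)$ acts on
$\PG(V)$ as the reflection in $\bfa^\perp$. Hence Proposition
\ref{prop:reflection} gives
\begin{equation}\label{eq:minus}
 -1\notin G_0.
\end{equation}

\subsection{Reduction to three primes}

For $\bfx\in\F_q^5$, write $|\bfx|^2=x_1^2+\dots+x_5^2$.

\begin{lemma}\label{lem:perm}
We have $H\cong A_5$ and $p\neq5$. After rescaling $Q$, we may identify
$\bfa^\perp$ with $\{\bfx\in\F_q^5:\sum_ix_i=0\}$ in such a way that
$Q(\bfx)=|\bfx|^2$ and $H$ permutes the coordinates.
\end{lemma}

\begin{proof}
Regard $H$ as a subgroup of $\SL_2(\K)\circ\SL_2(\K)$. The kernel of $\pi_2$ on
$H$ lies in the first factor, whose only involution is $-1$. By
\eqref{eq:minus}, this kernel has odd order, and $\pi_1$ embeds it as a normal
subgroup of the perfect group $\pi_1(H)$. It is therefore trivial, by Theorem
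\ref{thm:dickson}. By symmetry, both $\pi_1$ and $\pi_2$ are injective on $H$.

These two embeddings are not conjugate in $\PGL_2(\K)$. Otherwise, by
\eqref{eq:gamma}, $H$ fixes a non-singular point $\la\bfm\ra$ of $M_2(\K)$, and
being perfect it fixes $\bfm$. It acts faithfully on the $3$-space
$\la\bfa,\bfm\ra^\perp$, so it fixes no nonzero vector there. The fixed space
of $H$ in $V\otimes\K$ is thus $\la\bfa,\bfm\ra$. Then the fixed space of $H$
in $V$ is a non-degenerate $G$-invariant $2$-space, contrary to Proposition
\ref{prop:line}.

Suppose that $H\cong\PSL_2(q_0)$, where $q_0$ is a power of $p$. We have
$\Aut(H)=\textup{P}\Gamma\textup{L}_2(q_0)$. So we may choose coordinates on
the two projective lines such that $\pi_1(H)=\PSL_2(q_0)$ and
$\pi_2=\theta\circ\pi_1$ for a field automorphism $\theta$ of $\F_{q_0}$. Since
$|\cX|\equiv1\pmod p$, the $p$-group of translations $t\mapsto t+b$ fixes some
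$\bfm\in\cX$. By \eqref{eq:gamma}, $\gamma_\bfm$ conjugates $t\mapsto t+b$ to
$t\mapsto t+b^\theta$ for all $b\in\F_{q_0}$. Hence $\gamma_\bfm$ is an affine
map $t\mapsto\lambda t+\lambda'$, and $b^\theta=\lambda b$ for all $b$. This
forces $\theta=1$, which we have just excluded.

By Theorem \ref{thm:dickson}, $H\cong A_5$ and $p\neq5$. Moreover, $M_2(\K)$ is
the tensor product of two inequivalent faithful $2$-dimensional modules for
$\SL_2(5)$. There are just two such modules, and their product is the sum-zero
submodule of the permutation module of degree $5$; see the character tables in
\cite{Atlas} and, for $p=3$, in \cite{BrauerAtlas}. This module is absolutely
irreducible and is defined over $\F_q$. So the isomorphism can be realized over
$\F_q$, and the invariant quadratic form is unique up to a scalar.
\end{proof}

\begin{lemma}\label{lem:three}
We have $q\in\{19,29,59\}$, and $\cX$ is a single $H$-orbit.
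\end{lemma}

\begin{proof}
By Schur's lemma, the normalizer of $H$ in $\OO(\bfa^\perp)$ is
$\{\pm1\}\times S_5$. By \eqref{eq:minus}, $|G_0|$ divides $120$, and so $q+1$
divides $120e$. The $H$-orbit of a vector $\bfx\in\cX$ has length $5$, $10$,
$20$ or $30$ if the values of its coordinates occur with multiplicities
$(4,1)$, $(3,2)$, $(3,1,1)$ or $(2,2,1)$, respectively. In the other cases it
has length $60$.

Suppose that $e>1$. The prime $r$ of Theorem \ref{thm:zsig} divides $120$, so
$r=5$ and $e=2$. Then $p^2+1$ divides $240$, which gives $q=9$. In
characteristic $3$, a vector $(s,s,s,t,t)$ with sum zero has $t=0$ and is
singular. So $\cX$ consists of two orbits of length $5$. These are represented
by vectors $s(1,1,1,1,-4)$ with $20s^2=\nu$. Hence $\cX=-\cX$, contrary to
\eqref{eq:minus}.

Thus $e=1$ and $G=G_0$. Since $5\mid q+1$ and $q+1\mid120$, the prime $q$ is
$19$, $29$ or $59$. If some $\bfx\in\cX$ has five distinct coordinates, then
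its $H$-orbit has length $60$ and equals $\cX$. Otherwise, every $H$-orbit on
$\cX$ is an $S_5$-orbit. Then $G$ contains $S_5$, so $G=S_5$, and again $H$ is
transitive.
\end{proof}

In each of these three fields, $\chi(5)=1$ and $\chi(2)=-1$. The next lemma is
an instance of the sign character of \cite[Theorem 2.2]{LX}.

\begin{lemma}\label{lem:sign}
Put $\epsilon=-\chi(-\nu)$. Then $\chi(|\bfx-\bfy|^2)=\epsilon$ for all
distinct $\bfx,\bfy\in\cX$.
\end{lemma}

\begin{proof}
We have $B(\bfa+\bfx,\bfa+\bfy)=-|\bfx-\bfy|^2$, and $d$ is $-10\nu$ times a
square. By Lemma \ref{lem:basic},
\[
 \chi\bigl(|\bfx-\bfy|^2\,|\bfy-\bfz|^2\,|\bfz-\bfx|^2\bigr)=\epsilon
\]
for distinct $\bfx,\bfy,\bfz\in\cX$. Fix $\bfx\in\cX$. For $h\in H$, put
$\eta(h)=\epsilon\chi(|\bfx-h\bfx|^2)$ if $h\bfx\neq\bfx$, and $\eta(h)=1$
otherwise. Then $\eta(g)\eta(h)\eta(gh)=1$ for all $g,h\in H$. This is the
displayed equation if $\bfx,g\bfx,gh\bfx$ are distinct. If they are not, one
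factor is $1$ and the other two are equal. So $\eta$ is a homomorphism to
$\{\pm1\}$, and it is trivial because $H$ is perfect.
\end{proof}

\subsection{Elimination of the three primes}

Applying one affine map $t\mapsto\lambda t+\lambda'$, with $\lambda\neq0$, to
all coordinates multiplies every $|\bfx-\bfy|^2$ by $\lambda^2$. We use this
freely.

\begin{proposition}\label{prop:small}
The cases $q=19$ and $q=29$ do not occur.
\end{proposition}

\begin{proof}
For $q=29$, the set $\cX$ consists of all rearrangements of a vector
$(s,s,t,t,z)$ with $s\neq t$. Both $2(s-t)^2$ and $4(s-t)^2$ occur as values of
$|\bfx-\bfy|^2$. Since $\chi(2)=-1$, this contradicts Lemma \ref{lem:sign}.

For $q=19$, an affine map takes $\cX$ to the set of rearrangements of
$(0,0,0,s,1)$, where $s\neq0,1$. The values of $|\bfx-\bfy|^2$ then include
$2$, $2(s^2+1)$ and $2(s^2-s+1)$. Up to a square factor,
\[
 \nu=s^2+1-\tfrac15(s+1)^2=\tfrac25(2s^2-s+2).
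\]
Since $\epsilon=\chi(\nu)$, all three of $s^2+1$, $s^2-s+1$ and $2s^2-s+2$ are
nonzero squares, that is, lie in $\{1,4,5,6,7,9,11,16,17\}$. The first
condition gives $s\in\{\pm2,\pm4,\pm5,\pm9\}$. The second leaves $s=-2$ and
$s=9$. For these values $2s^2-s+2$ is $12$ and $3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:59}
The case $q=59$ does not occur.
\end{proposition}

\begin{proof}
Here $H$ is regular on $\cX$, and $\epsilon=\chi(\nu)$.

\smallskip
\emph{Step 1: $\epsilon=-1$.} If $\nu$ is a square, then there is a singular
vector $\bfy=\lambda\bfa+(1,1,1,1,-4)$. It is fixed by $A_4$, whose orbits on
$\cB$ have length $12$. So $\la\bfy\ra$ is collinear with no point of $\cB$.
Take a line of $\cQ(4,q)$ through $\la\bfy\ra$. By Lemma \ref{lem:basic}(c),
$\cB$ splits into $30$ pairs, each collinear with a common point of this line.
For such a pair, the line $\la\bfy,\bfa+\bfx,\bfa+\bfx'\ra^\perp$ is not
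external. Since $\chi(-2d)=1$ and $\chi(B(\bfa+\bfx,\bfa+\bfx'))=-1$, Lemma
\ref{lem:basic}(a) gives
\[
 \chi(B(\bfy,\bfa+\bfx))=-\chi(B(\bfy,\bfa+\bfx')).
\]
Hence $\chi(B(\bfy,\bfa+\bfx))=1$ for exactly $30$ vectors $\bfx\in\cX$. These
vectors form a union of $A_4$-orbits, which is absurd. So $\nu$ and all the
$|\bfx-\bfy|^2$ with $\bfx\neq\bfy$ in $\cX$ are nonsquares. For reference, the
nonzero squares in $\F_{59}$ are
\begin{gather*}
 1,3,4,5,7,9,12,15,16,17,19,20,21,22,25,\\
 26,27,28,29,35,36,41,45,46,48,49,51,53,57.
\end{gather*}

\emph{Step 2: any four coordinates of $\bfx\in\cX$ with distinct values form an
affine image of $Y=\{0,3,9,13\}$.} Call them $x_1,\dots,x_4$, and put
\[
 (w_1,w_2,w_3)=\tfrac12
 (x_1+x_2-x_3-x_4,\ x_1-x_2+x_3-x_4,\ x_1-x_2-x_3+x_4).
\]
The triple $w$ determines $x_1,\dots,x_4$ up to translation. Permuting the
$w_i$ and changing their signs amounts to reordering $x_1,\dots,x_4$ and
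possibly negating all of them. The elements $w_i\pm w_j$ are differences of the
$x_k$, so the $w_i^2$ are distinct. Since $\nu$ is a nonsquare,
\begin{equation}\label{eq:norm}
 w_1^2+w_2^2+w_3^2=\nu-\tfrac54x_5^2\neq0.
\end{equation}
We now compute $|\bfx-h\bfx|^2$ for $h\in A_4$. The involutions give
$4(w_i^2+w_j^2)$ for $i\neq j$. The $3$-cycles give
\[
 T(w)=(w_1-w_2)^2+(w_2-w_3)^2+(w_3-w_1)^2
\]
and all values obtained from it by changing signs of the $w_i$. All of these
are nonsquares. In particular, no $w_i$ is zero.

As $2$ is a primitive root, we may write $w_i=\pm2^{k_i}$ with distinct
$k_i\in\mathbb Z/29\mathbb Z$. For $k=1,\dots,14$, the values of $1+4^k$ are
\[
 5,\ 17,\ 6,\ 21,\ 22,\ 26,\ 42,\ 47,\ 8,\ 29,\ 54,\ 36,\ 23,\ 30.
\]
So each difference $k_i-k_j$ lies in $\pm\{3,7,8,9,11,13,14\}$. The $k_i$ cut a
cycle of length $29$ into three arcs, whose lengths must therefore be one of
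\begin{gather*}
 (3,8,18),\ (3,11,15),\ (7,8,14),\ (7,9,13),\\
 (3,13,13),\ (7,7,15),\ (7,11,11),\ (8,8,13),\ (9,9,11).
\end{gather*}
Each triple in the first row has two cyclic orders. Up to scaling and signed
permutations, we thus have $w=(1,\pm2^k,\pm2^l)$ for one of thirteen pairs
$(k,l)$. The pairs $(3,11)$ and $(9,16)$ give $(1,8,17)$ and $(1,19,13)$, which
violate \eqref{eq:norm}. For ten more pairs, some choice of signs makes $T(w)$
a square:
\[
\begin{array}{c|c|c||c|c|c}
 (k,l)&w&T(w)&(k,l)&w&T(w)\\ \hline
 (8,11)&(1,20,17)&36&(7,16)&(1,10,13)&57\\
 (3,14)&(1,8,18)&25&(3,16)&(1,8,13)&41\\
 (11,14)&(1,17,18)&15&(7,14)&(1,10,18)&21\\
 (7,15)&(1,10,23)&26&(7,18)&(1,10,-7)&21\\
 (8,15)&(1,20,23)&28&(8,16)&(1,20,-13)&53
\end{array}
\]
Only $(k,l)=(9,18)$ remains, with $w=(1,19,7)$. The coordinates $0,3,9,13$ give
$w=\frac12(-19,-7,1)$, and Step 2 follows.

\smallskip
\emph{Step 3: the contradiction.} Let $\bfx\in\cX$. Its orbit has length $60$,
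so its coordinates take at least four values. Suppose that they take exactly
four. By Step 2, we may assume that these form $Y$, with one value $y$
repeated. Exchanging the two copies of $y$ with two other values $y',y''$ shows
that $(y-y')^2+(y-y'')^2$ is a square. But for $y=0,3,9,13$, respectively, we
can obtain the nonsquares
\[
 3^2+9^2=31,\quad 3^2+10^2=50,\quad 9^2+6^2=58,\quad 13^2+10^2=33.
\]

So the five coordinates are distinct. Call a set $\{z_1,z_2,z_3\}$
\emph{special} if it is an affine image of $\{0,1,3\}$. This means that
$(z_3-z_2)/(z_2-z_1)$ lies in $\{2,19,28,30,39,56\}$. For the triples
$(0,3,9)$, $(0,3,13)$, $(0,9,13)$ and $(3,9,13)$, this ratio is $2$, $23$, $7$
and $40$. Hence $Y$ has exactly one special subset. By Step 2, the same is true
of each of the five $4$-subsets of $\{x_1,\dots,x_5\}$. But each $3$-subset
lies in exactly two of them, so $5$ would be even.
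\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\cB$ spans $V$. By Lemma \ref{lem:reduction} and Proposition
\ref{prop:line}, $G$ fixes a non-singular point. Lemma \ref{lem:three} then
gives $q\in\{19,29,59\}$, contrary to Propositions \ref{prop:small} and
\ref{prop:59}. So $\cB$ does not span $V$, and Theorem \ref{thm:thas} completes
the proof.
\end{proof}

\section{Concluding remarks}\label{sec:5}

Theorem \ref{thm:identity} and Propositions \ref{prop:reflection} and
\ref{prop:rotation} do not assume transitivity. In particular, \eqref{eq:coset}
applies to every BLT-set that admits a reflection fixing none of its points.
The axis of such a reflection is hyperbolic, and the $q+1$ matrices $\pm\bfm$
form a coset of a subgroup of $\SL_2(q)$. The binary icosahedral group would
require $q=119$, and this fact replaces the searches in \cite{LX} for groups
containing $\SL_2(5)$.

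We have not reproved the irreducible case, so Theorem \ref{thm:all} still
depends on \cite{NP}. Transitive BLT-sets with a solvable automorphism group
have not been classified; see \cite[Section 5]{LX}. It would be interesting to
know whether \eqref{eq:identity} is also useful for that problem.

\begin{thebibliography}{99}

\bibitem{Roots}
L.~Bader, N.~Durante, M.~Law, G.~Lunardon, and T.~Penttila.
Flocks and partial flocks of hyperbolic quadrics via root systems.
\emph{J. Algebraic Combin.}, \textbf{16}:21--30, 2002.

\bibitem{Symmetries}
L.~Bader, N.~Durante, M.~Law, G.~Lunardon, and T.~Penttila.
Symmetries of BLT-sets.
\emph{Des. Codes Cryptogr.}, \textbf{29}:41--50, 2003.

\bibitem{BL}
L.~Bader and G.~Lunardon.
On the flocks of $Q^+(3,q)$.
\emph{Geom. Dedicata}, \textbf{29}:177--183, 1989.

\bibitem{BLT}
L.~Bader, G.~Lunardon, and J.~A. Thas.
Derivation of flocks of quadratic cones.
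\emph{Forum Math.}, \textbf{2}:163--174, 1990.

\bibitem{BOP}
L.~Bader, C.~M. O'Keefe, and T.~Penttila.
Some remarks on flocks.
\emph{J. Aust. Math. Soc.}, \textbf{76}:329--343, 2004.

\bibitem{BallLavrauw}
S.~Ball and M.~Lavrauw.
Planar arcs.
\emph{J. Combin. Theory Ser. A}, \textbf{160}:261--287, 2018.

\bibitem{Betten}
A.~Betten.
Rainbow cliques and the classification of small BLT-sets.
In \emph{ISSAC 2013}, pages 53--60. ACM, 2013.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\emph{Atlas of finite groups}.
Clarendon Press, Oxford, 1985.

\bibitem{Dickson}
L.~E. Dickson.
\emph{Linear groups: With an exposition of the Galois field theory}.
Dover, New York, 1958.

\bibitem{Eberhard}
S.~Eberhard.
Sharply transitive sets in $\mathrm{PGL}_2(K)$.
arXiv:2105.02760.

\bibitem{Faber}
X.~Faber.
Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$.
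arXiv:1112.1999.

\bibitem{BrauerAtlas}
C.~Jansen, K.~Lux, R.~Parker, and R.~A. Wilson.
\emph{An atlas of Brauer characters}.
Clarendon Press, Oxford, 1995.

\bibitem{Kantor}
W.~M. Kantor.
Generalized quadrangles, flocks, and BLT sets.
\emph{J. Combin. Theory Ser. A}, \textbf{58}:153--157, 1991.

\bibitem{Knarr}
N.~Knarr.
A geometric construction of generalized quadrangles from polar spaces of rank
three.
\emph{Results Math.}, \textbf{21}:332--344, 1992.

\bibitem{LP03}
M.~Law and T.~Penttila.
Classification of flocks of the quadratic cone over fields of order at most
$29$.
\emph{Adv. Geom.}, Special Issue:S232--S244, 2003.

\bibitem{LP04}
M.~Law and T.~Penttila.
Construction of BLT-sets over small fields.
\emph{European J. Combin.}, \textbf{25}:1--22, 2004.

\bibitem{LX}
W.~Li and Q.~Xiang.
The classification of non-solvable transitive BLT-sets of $\cQ(4,q)$.
arXiv:2610.04876, 2026.

\bibitem{NP}
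E.~M. Nelson and T.~Penttila.
On transitive irreducible BLT-sets.
\emph{Discrete Math.}, \textbf{313}:1284--1288, 2013.

\bibitem{Redei}
L.~R\'edei.
\emph{Lacunary polynomials over finite fields}.
North-Holland, Amsterdam, 1973.

\bibitem{Segre}
B.~Segre.
Introduction to Galois geometries.
\emph{Atti Accad. Naz. Lincei Mem.}, \textbf{8}:133--236, 1967.

\bibitem{Stothers}
W.~W. Stothers.
Polynomial identities and Hauptmoduln.
\emph{Quart. J. Math. Oxford Ser. (2)}, \textbf{32}:349--370, 1981.

\bibitem{Thas87}
J.~A. Thas.
Generalized quadrangles and flocks of cones.
\emph{European J. Combin.}, \textbf{8}:441--452, 1987.

\bibitem{Thas90}
J.~A. Thas.
Flocks, maximal exterior sets, and inversive planes.
In \emph{Finite geometries and combinatorial designs (Lincoln, NE, 1987)},
pages 187--218. Amer. Math. Soc., 1990.

\bibitem{Zsigmondy}
K.~Zsigmondy.
Zur Theorie der Potenzreste.
\emph{Monatsh. Math. Phys.}, \textbf{3}:265--284, 1892.

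\end{thebibliography}

\end{document}
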